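\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Det-types of dual lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nebe showed that the det-type of a prime order automorphism of an even
lattice of square-free level determines its det-type on the rescaled dual
lattice. Here this theorem is read off from two index identities that hold
for every rational subspace. Neither integral representation theory nor
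localization is needed, and the argument extends to all partial dual lattices.
Her application to automorphisms of order $7$ of an extremal $3$-modular
lattice of dimension $36$, which involved a search through about $72$ million
sublattices, is proved without a computer.
\end{abstract}

\maketitle

\section{Introduction}

Many of the best lattice sphere packings are similar to their duals.
Quebbemann's theory of modular lattices \cite{Queb1}, \cite{Queb2} bounds the
minimum of such lattices for certain small levels, and the lattices that reach
the bound are called extremal. In large dimensions their existence is hard to
decide, so one asks which symmetries they could have.
For an automorphism $\sigma$ of prime order $p$ the basic invariant is the
{\em type} from \cite{Nebe48}. The {\em det-type}, which goes back to the thesis
\cite{Juergens}, also records how the determinant is shared between the fixed
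space of $\sigma$ and its orthogonal complement.

The main general theorem of the paper \cite{Nebe}, Theorem 5.9 in the arXiv
numbering used below, gives the det-type of $\sigma$ on the rescaled dual
lattice. Its proof decomposes the $p$-adic completion of the lattice,
using the list of indecomposable $\Z_pC_p$-lattices and the Krull--Schmidt theorem.
It then uses that each summand is self-dual, and finally treats the
primes in the level one by one. We know of no other proof in the literature.

The purpose of this note is to show that none of these steps is needed.
Apart from $p$ and two dimensions, the det-type consists of three indices of
lattices, and these make sense for any subspace, whether or not it comes from
an automorphism. Proposition \ref{index} computes them for the dual lattice,
and Nebe's theorem (Theorem \ref{main}) follows from this proposition alone.
The ingredients are not new. The duality between sections and projections is
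classical (\cite[Proposition 1.3.4]{Martinet}, also recalled in \cite{Nebe}),
and the chain of lattices in part (b) of the proposition is the one Nebe uses
for prime level. The simplification is that this duality replaces the whole
module theory.

The last two sections simplify an application.
By \cite[Proposition 8.1]{Nebe} an automorphism of order $7$ of an extremal
$3$-modular lattice of dimension $36$ fixes no non-zero vector.
The proof there starts from a list of det-types in \cite{Juergens} and removes
the hardest one by testing $14{,}393{,}320$ sublattices in each of five lattices
of dimension $24$. We use neither the list nor a search, and instead count
short vectors in the fixed lattice. The idea of playing a theta series against
the number of classes modulo $2$ is taken from Kubischta and Teixeira \cite{KT},
who rule out in this way, among others, the $11$-modular lattices considered in
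\cite[Section 7]{Nebe}. In our case the theta series is not known, but one linear
inequality for its coefficients suffices.
The other computer results of \cite{Nebe}, in particular the classifications
for composite level and the exclusion of one det-type of order $5$,
are not reproved here.

\section{Lattices}\label{lattices}

We fix a finite dimensional $\Q$-vector space $V$ with a positive definite
bilinear form $(\,,)$ and put $Q(x):=\frac12(x,x)$. Lattices have full rank in
the space under consideration, $\min(L)$ is the least value of $(x,x)$ on
$L\setminus\{0\}$, and
$$L^{\#}:=\{v\in V\mid (v,L)\subseteq\Z\}$$
is the {\em dual lattice}. Dual bases show that $L^{\#\#}=L$ and that
$[L^{\#}:M^{\#}]=[M:L]$ for $L\subseteq M$. We call $L$ {\em even} if
$Q(L)\subseteq \Z$. Then $L\subseteq L^{\#}$ and $\det(L)=[L^{\#}:L]$.

The symbol ${}^{(a)}L$ stands for the group $L$ with the form $a(\,,)$. As a subset
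of $V$ its dual is $\frac1aL^{\#}$. An even lattice $L$ has
{\em level dividing} $\ell$ if ${}^{(\ell)}L^{\#}$ is even, and the least such
$\ell$ is its {\em level}. This condition implies $\ell L^{\#}\subseteq L$.

\subsection{Sections and projections}

Let $U$ be a subspace of $V$ and $\pi_U$ the orthogonal projection onto $U$.
Then $L_U:=L\cap U$ and $\pi_U(L)$ are lattices in $U$. We put
$$g_U(L):=[\pi_U(L):L_U]\quad\mbox{ and, for even $L$, }\quad
\delta_U(L):=[(L^{\#})_U:L_U].$$
Rescaling the form does not change $\pi_U$, so it does not change $g_U$.

\begin{proposition}\label{index}
Let $L$ be an even lattice of level dividing $\ell$.
For every subspace $U$ of $V$ we have
\begin{itemize}
\item[(a)] $g_U({}^{(\ell)}L^{\#})=g_U(L)$,
\item[(b)] $\delta_U({}^{(\ell)}L^{\#})\,\delta_U(L)=\ell^{\dim(U)}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $u\in U$ and $x\in V$ we have $(u,x)=(u,\pi_U(x))$. So the dual of
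$\pi_U(L)$ in $U$ is $(L^{\#})_U$, and likewise the dual of $\pi_U(L^{\#})$ is
$L_U$. Duality in $U$ therefore turns the inclusion $L_U\subseteq\pi_U(L)$ into
$\pi_U(L^{\#})\supseteq (L^{\#})_U$, and it preserves the index.

(b) The dual of ${}^{(\ell)}L^{\#}$ is $\frac1\ell L$, so the two factors are
the two indices in the chain $\frac1\ell L_U\supseteq (L^{\#})_U\supseteq L_U$.
\end{proof}

The remainder of this section is not needed for Theorem \ref{main}.

\begin{corollary}\label{det}
Every even lattice $L$ satisfies $g_U(L)=g_{U^\perp}(L)$,
$$\det(L_U)=g_U(L)\,\delta_U(L)\quad\mbox{ and }\quad
\det(L)=\delta_U(L)\,\delta_{U^\perp}(L).$$
\end{corollary}

\begin{proof}
The surjection $L\to\pi_U(L)/L_U$ has kernel $K:=L_U\perp L_{U^\perp}$.
So $g_U(L)=[L:K]$ is symmetric in $U$ and $U^\perp$.
The chain $L_U\subseteq(L^{\#})_U\subseteq\pi_U(L^{\#})=(L_U)^{\#}$ gives
$\det(L_U)=\delta_U(L)g_U(L^{\#})$. Computing $[L^{\#}:K]$ once through $L$ and
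once through $(L^{\#})_U\perp(L^{\#})_{U^\perp}$ gives
$$\det(L)\,g_U(L)=g_U(L^{\#})\,\delta_U(L)\,\delta_{U^\perp}(L).$$
Now apply Proposition \ref{index} (a).
\end{proof}

\subsection{Partial dual lattices}

Let $L$ be even of level dividing $\ell=de$, where $d$ and $e$ are coprime.
The {\em partial dual lattice} is $L^{\#,d}:=L^{\#}\cap\frac1dL$.

\begin{proposition}\label{partial}
Put $M:=L^{\#,d}$ and $N:=L^{\#,e}$. Then ${}^{(d)}M$ is an even lattice of
level dividing $\ell$ with dual $\frac1dN$, and
$$g_U({}^{(d)}M)=g_U(L),\qquad
\delta_U({}^{(d)}M)=d^{\dim(U)}\,\frac{[N_U:L_U]}{[M_U:L_U]}.$$
\end{proposition}

\begin{proof}
The group $L^{\#}/L$ is the direct sum of its $d$-torsion $M/L$ and its
$e$-torsion $N/L$. Hence $M^{\#}=L+dL^{\#}=N$, and the dual of ${}^{(d)}M$ is
$\frac1dN$. For $x\in M$ both $deQ(x)$ and $d^2Q(x)$ are integers, so
${}^{(d)}M$ is even. Its dual rescaled by $\ell$ is isometric to ${}^{(e)}N$,
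which is even for the same reason. The chain
$L_U\subseteq M_U\subseteq\frac1dN_U$ gives the formula for $\delta_U$.

For lattices $mY\subseteq X\subseteq Y$ the quotient
$$g_U(Y)/g_U(X)=[\pi_U(Y):\pi_U(X)]\,/\,[Y_U:X_U]$$
involves only primes dividing $m$. Apply this to $L\subseteq M$ and to
$M\subseteq L^{\#}$. The number $g_U(M)/g_U(L)=g_U(M)/g_U(L^{\#})$ then involves
only primes dividing both $d$ and $e$, so it is $1$.
\end{proof}

\section{Automorphisms of prime order}\label{aut}

\subsection{Type and det-type}

Let $\ell$ be square-free, let $L$ be an even lattice of level dividing $\ell$,
and let $\sigma\in\Aut(L)$ have prime order $p$. Write $V_1$ for the fixed space
of $\sigma$ and $V_\zeta:=V_1^\perp$. Their dimensions are $n_1$ and
$n_\zeta=r_\zeta(p-1)$, where $\Phi_p^{r_\zeta}$ is the characteristic polynomial
of $\sigma$ on $V_\zeta$. We abbreviate $X\cap V_i$ to $X_i$ for $i\in\{1,\zeta\}$.
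Since $p\pi_{V_1}=1+\sigma+\ldots+\sigma^{p-1}$ maps $L$ into $L_1$, we may put
$$s:=\dim_{\F_p}(\pi_{V_1}(L)/L_1)\quad\mbox{ and }\quad
d_i(q):=\dim_{\F_q}((L^{\#,q})_i/L_i)$$
for the primes $q$ dividing $\ell$. The case $q=p$ is allowed.

\begin{definition}[{\cite[Definitions 5.3 and 5.8]{Nebe}}]
The {\em type} of $(L,\sigma)$ is $p-(r_\zeta,n_1)-s$. Its {\em det-type}
consists of the type and the entries $q-(d_\zeta(q),d_1(q))$ for all primes
$q\mid\ell$.
\end{definition}

A prime that divides $\ell$ but not the level just contributes $q-(0,0)$.

The group $(L^{\#})_i/L_i$ is annihilated by the square-free number $\ell$,
so its Sylow $q$-subgroup is its $q$-torsion $(L^{\#,q})_i/L_i$. Thus
\begin{equation}\label{dictionary}
g_{V_1}(L)=p^s\quad\mbox{ and }\quad
\delta_{V_i}(L)=\prod_{q\mid\ell}q^{d_i(q)}\quad\mbox{ for } i\in\{1,\zeta\}.
\end{equation}

\subsection{The det-type of the dual lattice}

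\begin{theorem}[{\cite[Theorem 5.9]{Nebe}}]\label{main}
Let $L$ be an even lattice of square-free level $\ell$ and let
$\sigma\in\Aut(L)$ have prime order $p$. Then $({}^{(\ell)}L^{\#},\sigma)$ has
the same type as $(L,\sigma)$, and for every prime $q\mid\ell$ the entry
$q-(d_\zeta(q),d_1(q))$ of the det-type is replaced by
$$q-(n_\zeta-d_\zeta(q),\,n_1-d_1(q)).$$
\end{theorem}

\begin{proof}
The spaces $V_1$ and $V_\zeta$ are the same for both lattices.
Apply Proposition \ref{index} to them and compare exponents using
\eqref{dictionary}.
\end{proof}

\begin{corollary}
For every divisor $d$ of $\ell$, the det-type of $({}^{(d)}L^{\#,d},\sigma)$
arises from that of $(L,\sigma)$ by making this replacement for the primes
$q\mid d$ and keeping everything else.
\end{corollary}

\begin{proof}
Use Proposition \ref{partial} instead. There $[M_U:L_U]$ and $[N_U:L_U]$ are the
parts of $\delta_U(L)$ belonging to the primes of $d$ and of $e$ respectively.
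\end{proof}

\begin{remark}\label{sbound}
The known bound $s\leq r_\zeta$ needs no module theory either.
The map $1-\sigma$ sends $\pi_{V_\zeta}(L)$ into $L_\zeta$ and has determinant
$\Phi_p(1)^{r_\zeta}=p^{r_\zeta}$ on $V_\zeta$. So
$p^s=g_{V_\zeta}(L)\leq p^{r_\zeta}$ by Corollary \ref{det}.
\end{remark}

\section{Lattices of level 21 and dimension 12}\label{level21}

In this section $F$ is an even lattice of dimension $12$, level $21$ and
determinant $3^67^4$. By Proposition \ref{partial} the same holds for
$F':={}^{(3)}F^{\#,3}$. Moreover
$(F')^{\#,3}=\frac13F^{\#,7}\cap\frac13F^{\#,3}=\frac13F$, so $F''\cong F$.
We write $\ee(z):=\exp(2\pi iz)$, from now on $q:=\ee(z)$, and
$$\theta_F(z):=\sum_{x\in F}q^{Q(x)}=\sum_{m\geq0}a_m(F)q^m,\qquad
G(F):=\sum_{c\in F^{\#,3}/F}\ee(Q(c)).$$
The form $3Q$ makes $F^{\#,3}/F$ a regular quadratic $\F_3$-space of dimension $6$.
An orthogonal basis writes $G(F)$ as a product of six factors $\pm\sqrt{-3}$, so
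$G(F)=\pm27$. It follows that $Q$ takes each of the values $\frac13$ and
$\frac23$ modulo $\Z$ on exactly $(3^6-G(F))/3\leq252$ classes.

We estimate the number
$$S(F):=7a_4(F)+3a_5(F)+a_6(F)+a_7(F)$$
from both sides. The upper bound combines two classical arguments, the
separation of short vectors modulo $2$ (see \cite{Martinet2}, \cite[Lemma 3]{KT})
and the simplex bound for points on a sphere.

\begin{lemma}\label{upper}
If $\min(F)\geq8$ and $\min(F')\geq8$, then $S(F)$ and $S(F')$ are at most $15752$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $F'$. Let $x\neq\pm y$ be vectors of $F'$ that
are congruent modulo $2F'$. For the quadratic form $Q'$ of $F'$ we get
$$Q'(x)+Q'(y)=2Q'(\tfrac{x+y}2)+2Q'(\tfrac{x-y}2)\geq16.$$
So each class of $F'/2F'$ contains at most two vectors with $Q'\leq7$, and
$a_4(F')+\ldots+a_7(F')\leq2^{13}$.

For $m\in\{4,5\}$ the number $a_m(F')$ counts the vectors $y\in F^{\#,3}$ with
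$Q(y)=m/3$. These lie in at most $252$ classes modulo $F$. If $y_1,\ldots,y_k$
are distinct such vectors in one class, then
$$4\binom k2\leq\sum_{i<j}Q(y_i-y_j)=k\sum_iQ(y_i)-Q\Big(\sum_iy_i\Big)
\leq\frac{k^2m}3,$$
so $k\leq6/(6-m)$. Hence $a_4(F')\leq756$ and $a_5(F')\leq1512$, and
$$S(F')\leq8192+6\cdot756+2\cdot1512=15752.\qedhere$$
\end{proof}

For the lower bound let $\eta$ be Dedekind's function and put
$$\Delta:=\eta(z)^6\eta(3z)^6,\qquad
t:=\frac{\eta(7z)\eta(21z)}{\eta(z)\eta(3z)},\qquad
W:=\frac1{\sqrt3}\begin{pmatrix}3&2\\21&15\end{pmatrix}.$$
So $W$ is an Atkin--Lehner involution of $\Gamma_0(21)$.
Besides the transformation law $\eta(-1/z)=\sqrt{z/i}\,\eta(z)$ and Poisson
summation we use the following standard facts.
\begin{itemize}
\item[(i)] $\Delta=q-6q^2+\ldots$ is a modular form of weight $6$ for $\Gamma_0(3)$
without zeros in the upper half plane, and the Fricke involution of level $3$
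sends it to $-\Delta$ \cite{Queb1}. As $W$ differs from this involution by an
element of $\Gamma_0(3)$, also $\Delta|_6W=-\Delta$.
\item[(ii)] The group $\Gamma:=\langle\Gamma_0(21),W\rangle$ has genus $0$, and
$t$ generates its field of modular functions \cite[class 21B]{CN}.
Its two cusps $\infty$ and $0$ are the points $t=0$ and $t=\infty$.
\item[(iii)] $\theta_F$ is a modular form of weight $6$ for $\Gamma_0(21)$, and
$\theta_F|_6W=\frac{G(F)}{27}\theta_{F'}$ (the Atkin--Lehner identity, see
\cite{Queb2}).
\end{itemize}
Since the sign in (iii) matters, we verify it. With $w:=3z+2$ we have
$Wz=-1/(-7-1/w)$, and two Poisson summations give
$$\theta_F(Wz)=\frac{(7w+1)^6}{3^67^4}\sum_{y\in F^{\#}}\ee(Q(y)w)
\sum_{c\in F^{\#}/F}\ee((c,y)-7Q(c)).$$
The $7$-part of the inner sum is $7^4$ for $y\in F^{\#,3}$ and $0$ otherwise.
For $y\in F^{\#,3}$ the $3$-part is $\sum_c\ee(Q(y)-Q(c-y))=\ee(Q(y))G(F)$.
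So $\theta_F(Wz)=3^{-6}G(F)(21z+15)^6\theta_{F'}(z)$, which is (iii).

The next proof extracts a linear relation from a constant term, as in Siegel's
paper \cite{Siegel}.

\begin{lemma}\label{lower}
If $\min(F)\geq8$, $\min(F')\geq8$ and $G(F)=-27$, then
$$\tfrac12(S(F)+S(F'))\geq16800.$$
\end{lemma}

\begin{proof}
Put $f:=\frac12(\theta_F+\theta_{F'})=1+\sum_{m\geq4}a_mq^m$.
By (iii) we have $f=\frac12(\theta_F-\theta_F|_6W)$, so $f|_6W=-f$.
By (i) the quotient $f/\Delta$ is a modular function for $\Gamma$ with poles only
at the cusps. By (ii) it is a Laurent polynomial in $t$, say
$$f=\Delta\sum_jc_jt^j.$$
We compute $c_6$ at both cusps.

Note that $\Delta(z)t(z)^6=\Delta(7z)$. The substitution $z\mapsto-1/(21z)$ sends
$$t\mapsto\frac1{7t},\qquad
\Delta\mapsto3^37^6(z/i)^6\Delta t^6,\qquad
f\mapsto3^37^4(z/i)^6h,$$
where $h=1+bq+\ldots$ is the average of the theta series of ${}^{(21)}F^{\#}$ and
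${}^{(21)}(F')^{\#}$. In particular $b\geq0$. We obtain
$$h=\Delta\sum_j7^{2-j}c_jt^{6-j}.$$
As $t=q+q^2+\ldots$ and $\Delta/t=1-7q+\ldots$, this forces $c_j=0$ for $j>7$,
then $c_7=7^5$, and then
$$c_6=7^4(7+b)\geq16807.$$

On the other hand $c_6$ is the residue of $(f/\Delta)\,t^{-7}dt$ at $q=0$.
This is the constant term of $fE/\Delta(7z)$, where $E:=\frac qt\frac{dt}{dq}$.
The product $t=q\prod_{7\nmid k}(1-q^k)^{-1}(1-q^{3k})^{-1}$ gives
$$E=1+q+3q^2+7q^3+7q^4+6q^5+21q^6+q^7+\ldots,$$
and $1/\Delta(7z)=q^{-7}+6+O(q^7)$. Therefore
$$c_6=(a_7+a_6+3a_5+7a_4+1)+6=\tfrac12(S(F)+S(F'))+7.\qedhere$$
\end{proof}

The two bounds are incompatible.

\begin{corollary}\label{none}
If $G(F)=-27$, then $F$ or $F'$ has minimum less than $8$.
\end{corollary}

\section{Automorphisms of order 7 in dimension 36}\label{dim36}

An extremal $3$-modular lattice of dimension $36$ is an even lattice
$L\cong{}^{(3)}L^{\#}$ of that dimension with minimum $8$. Its determinant is
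$3^{18}$. As far as we know its existence is undecided.

Most types of order $7$ can be excluded by density, the usual first step in such
questions (see \cite{Nebe48}, \cite{Nebe72}). Blichfeldt's inequality
\cite{Blichfeldt} for a lattice $X$ of dimension $2k$ reads
$$\min(X)\leq\tfrac2\pi\,((k+1)!)^{1/k}\det(X)^{1/(2k)}.$$
For $\min(X)\geq8$ it gives $\sqrt{\det(X)}>12^k/(k+1)!$.
We also use Milgram's formula \cite[Appendix 4]{MH}: an even lattice $X$ of
dimension $n$ satisfies
$$\sum_{c\in X^{\#}/X}\ee(Q(c))=\sqrt{\det(X)}\;\ee(n/8).$$

\begin{theorem}[{cf. \cite[Proposition 8.1]{Nebe}}]
Let $L$ be an even lattice of dimension $36$, level $3$ and determinant $3^{18}$
such that $L$ and $L':={}^{(3)}L^{\#}$ have minimum at least $8$, for instance an
extremal $3$-modular lattice. Then every $\sigma\in\Aut(L)$ of order $7$ has
minimal polynomial $\Phi_7$.
\end{theorem}

\begin{proof}
Suppose that $1\leq r_\zeta\leq5$. If $\sigma$ fixes a class $x+L$ in $L^{\#}/L$,
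then $x+\sigma x+\ldots+\sigma^6x\equiv7x\equiv x$ modulo $L$. So the fixed classes
form the subgroup $(L^{\#})_1/L_1$, and all other orbits have length $7$.
Hence $3^{d_1(3)}\equiv3^{18}\equiv1\pmod7$, which means that $6$ divides $d_1(3)$.
By Corollary \ref{det} it also divides $d_\zeta(3)=18-d_1(3)$.

Let $U:=V_\zeta$ if $r_\zeta\leq3$ and $U:=V_1$ otherwise, and write
$\delta_U(L)=3^d$. The hypotheses are symmetric in $L$ and $L'$, so by
Theorem \ref{main} we may assume $d\leq\frac12\dim(U)$. By Corollary \ref{det} and
Remark \ref{sbound} we have $\det(L_U)=3^d7^s$ with $s\leq r_\zeta$.
Together with $6\mid d$ and Blichfeldt's inequality this gives the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$r_\zeta$ & 1 & 2 & 3 & 4 & 5\\
\hline
$\dim(U)$ & 6 & 12 & 18 & 12 & 6\\
$\det(L_U)$ divides & $7$ & $3^67^2$ & $3^67^3$ & $3^67^4$ & $7^5$\\
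$\det(L_U)$ exceeds & $72^2$ & $592^2$ & $1421^2$ & $592^2$ & $72^2$\\
\hline
\end{tabular}
\end{center}

As $7^4<72^2$ and $3^67^3<592^2$, only two cases remain for the fixed lattice
$F:=L_1$. It has dimension $6$ and determinant $7^5$, or dimension $12$ and
determinant $3^67^4$. The two quotients in the chain
$$F\subseteq(L^{\#})_1\subseteq\pi_{V_1}(L^{\#})=F^{\#}$$
are annihilated by $3$ and by $7$ respectively. So $F^{\#,3}=(L^{\#})_1$, and
$F^{\#}/F$ has exponent $m=7$ in the first case and $m=21$ in the second.
For $x\in F^{\#}$ both $2mQ(x)$ and $m^2Q(x)$ are integers, so $F$ has level $m$.

In the first case ${}^{(7)}F^{\#}$ is an even lattice of dimension $6$ and
determinant $7$. The root lattice $A_6$ is the only one \cite{CS}. So
$F\cong{}^{(7)}A_6^{\#}$ has minimum $6$, a contradiction. (This fixed lattice
also occurs in the proof of \cite[Theorem 3.4]{Nebe72}.)

In the second case $F$ is as in Section \ref{level21}, and both $F\subseteq L$ and
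$F'\subseteq L'$ have minimum at least $8$. Sorting Milgram's sum for $L$ by
$\sigma$-orbits gives
$$G(F)\equiv3^9\,\ee(36/8)=-3^9\equiv-27\pmod7.$$
Since $G(F)=\pm27$ and $27\not\equiv-27\pmod 7$, we get $G(F)=-27$.
This contradicts Corollary \ref{none}.
\end{proof}

\end{document}
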